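\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\begin{center}
\textbf{\Large The sinh-Gordon model in finite volume: Separation of Variables\\[2pt]
and form factors between arbitrary states}

\bigskip
Claude. Autonomous unpublished manuscript
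\end{center}

\begin{abstract}
We study the sinh-Gordon model on a circle in the Separation of Variables framework of Smirnov and Lukyanov. There, the matrix elements of the exponential fields are given by determinants whose size is an ultraviolet cutoff. So far this cutoff had been removed only for the vacuum expectation value, and no closed expression was known for non-diagonal form factors. We remove it for any two states, at any coupling and in any volume. The limit is an explicit exponential factor times a ratio of Fredholm determinants of Slavnov type, with finitely many rows labelled by the Bethe roots. We deduce that distinct eigenstates are orthogonal, and we show that our determinant reduces at large volume to the one known from the form factor bootstrap. One step of the computation resembles a residue method introduced by Niccoli and Terras for the open XYZ chain.
\end{abstract}

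\tableofcontents

\section{Introduction}

In this paper we compute the matrix elements of the exponential fields $e^{a\varphi}$ of the sinh-Gordon model between two arbitrary eigenstates on a circle of length $R$. We start from their representation by Separation of Variables (SoV), and our goal is a closed formula in which the ultraviolet cutoff no longer appears.

The finite volume spectrum of this model is described by Baxter $Q$-functions, or equivalently by thermodynamic Bethe Ansatz (TBA) equations \cite{Zam,BytT,Tes}. Much less is known about its form factors. In infinite volume they follow from the bootstrap \cite{KouM,BabK}, and their corrections in powers of $1/R$ were described in \cite{PozT}. Exact finite volume expressions have been conjectured for \emph{diagonal} matrix elements, in the ground state \cite{LecM,NegS} and then in excited states \cite{BajS}. The spectral expansion of a correlation function requires the \emph{non-diagonal} ones, and these were left as an open problem in \cite{BajS}. Their first exponential correction was studied in \cite{BajBLW}, and a series of multiple integrals was proposed in \cite{BajLPV}. To our knowledge, no closed expression has been found.

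The SoV approach does provide a starting point. Following Smirnov \cite{Smi}, Lukyanov \cite{Luk} represented matrix elements as large-$N$ limits of ratios of $N$-fold integrals of products of $Q$-functions, see also \cite{CaeK}. The asymptotic analysis of such integrals was undertaken in \cite{BorGK,DwoK}, and the large-$N$ behaviour of the ratio which gives the vacuum expectation value was recently obtained by Wang \cite{Wan}. These works concern the ground state. For two different states the integrand is not positive, and we know of no result, even on the existence of the limit.

A comparable obstacle is met for spin chains, where SoV determinants have rows labelled by unphysical inhomogeneity parameters. For the open XYZ chain, Niccoli and Terras \cite{NicT}, building on \cite{PeiT}, overcame it by multiplying the SoV matrix by a Cauchy-type matrix dressed with the product $Q(\la+\eta/2)Q(\la-\eta/2)$. The residue theorem then trades the inhomogeneities for the Bethe roots, and gives a determinant of the type found by Slavnov \cite{Sla}. This suggests seeking a similar formula, with the cutoff in the role of the inhomogeneities. Our proof uses biorthogonal polynomials, and one of its steps resembles theirs: a residue computation on a cylinder, for a Cauchy transform dressed with the function $B$ of \eqref{def-B}. The difficulty is that the cylinder has two ends, at which the behaviour of the functions has to be controlled. We do this by positivity, and we reach non-positive integrands by analytic continuation.

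Our theorems are statements about the SoV integrals. That these integrals represent the matrix elements of the quantum field theory is the proposal of \cite{Smi,Luk}, and we do not prove it. We normalise the field by its vacuum expectation value, so that the result of \cite{Wan} is neither used nor reproved.

The paper is arranged as follows. Section~\ref{sec-model} introduces the $Q$-functions and the SoV integrals. Section~\ref{sec-pol} studies the biorthogonal polynomials attached to these integrals. Our results are stated in section~\ref{sec-main} and proved in section~\ref{sec-proofs}. The large volume limit is considered in appendix~\ref{app-large}.

\section{The sinh-Gordon model in separated variables}
\label{sec-model}

We begin with some notation. Let $b>0$ be the coupling constant, $m$ the mass of the particle, and $r=mR>0$. The $Q$-functions and the integrals below are invariant under $b\to1/b$, so we take $b\ge1$. We set
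\begin{equation}
 \omega_1=1+b^2,\quad \omega_2=1+b^{-2},\quad \Omega=\omega_1+\omega_2=\omega_1\omega_2,\quad
 h_j=\frac{\pi}{\omega_j},\quad \delta=\frac{h_1-h_2}{2},\quad \vs=\sin h_1,
\end{equation}
so that $h_1+h_2=\pi$ and $h_1\le\pi/2\le h_2$. We also define
\begin{equation}
 s(\la)=\frac1{2\pi\cosh\la},\qquad w_*(\la)=\exp\Big(-\frac r\vs\cosh\la\Big).
\end{equation}
Convolution is denoted by $*$, and $\hat g(k)=\int g(t)e^{-ikt}dt$. The letters $c,c'$ stand for positive constants independent of $N$.

A \emph{separate function} is a function of the form
\begin{equation}\label{Q-form}
 Q(\la)=w_*(\la)^{1/2}\,e^{(s*L)(\la)}\prod_{j=1}^M\tanh\frac{\la-\theta_j}{2},\qquad |\Im\la|<\frac\pi2,
\end{equation}
where the roots $\theta_j$ are real and $L$ is a real $C^1$ function with $L,L'=O(e^{-2|t|})$. We encode these data in the complex measure
\begin{equation}\label{def-rho}
 d\rho_Q=\frac{L'(t)\,dt}{2\pi i}+\sum_{j=1}^M\delta_{\theta_j-i\pi/2}.
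\end{equation}
We say that $Q$ is \emph{on-shell} if it extends to an entire function satisfying
\begin{equation}\label{Wronskian}
 Q(\la+i\pi/2)\,Q(\la-i\pi/2)=1+Y(\la),\qquad Y(\la)=Q(\la+i\delta)\,Q(\la-i\delta).
\end{equation}
These are the functions which describe the $M$-particle eigenstates in \cite{BytT,Tes}. The ground state $Q_0$ has $M=0$. On the real axis, \eqref{Wronskian} is the TBA equation $L=\log(1+Y)$.

We shall use three consequences of \eqref{Wronskian}. First, the function
\begin{equation}\label{TQ}
 T(\la)=\frac{Q(\la+ih_2)+Q(\la-ih_2)}{Q(\la)}
\end{equation}
is $ih_1$-periodic, since both products $T(\la\pm ih_1/2)\,Q(\la+ih_1/2)\,Q(\la-ih_1/2)$ equal $1+Y(\la+ih_2/2)+Y(\la-ih_2/2)$. Second, \eqref{Wronskian} at $\la=\theta_j\mp i\delta$ gives
\begin{equation}\label{at-root}
 Q(\theta_j\pm ih_2)\,Q(\theta_j\mp ih_1)=1.
\end{equation}
Hence $T$ is regular at $\theta_j+ih_1$, therefore at $\theta_j$, and it is entire. This yields the Bethe equations
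\begin{equation}\label{Bethe}
 Q(\theta_j+ih_1)+Q(\theta_j-ih_1)=0 .
\end{equation}
Third, uniformly in closed substrips of $|\Im\la|<\pi$,
\begin{equation}\label{Q-asympt}
 Q(\la)=(\pm1)^M\,w_*(\la)^{1/2}\big(1+O(e^{-|\Re\la|})\big),\qquad \Re\la\to\pm\infty .
\end{equation}
Indeed, $L$ is holomorphic near $\R$, so \eqref{Q-form} gives \eqref{Q-asympt} slightly beyond $|\Im\la|=\pi/2$. If $|\Im\la|<\pi/2$ and \eqref{Q-asympt} holds at $\la\pm i\delta$, then $Y(\la)$ is doubly exponentially small. So \eqref{Wronskian} propagates the estimate by steps of width $h_1$.

The cutoff is an \emph{odd} integer $N$, as in \cite{Luk}. For a weight $w$ decaying faster than any exponential, the SoV integral is
\begin{equation}\label{def-z}
 z_N[w]=\frac1{N!}\int_{\R^N}\prod_{i<j}4\sinh\omega_1(\la_i-\la_j)\,\sinh\omega_2(\la_i-\la_j)\ \prod_{i=1}^Nw(\la_i)\,d\la_i .
\end{equation}
If $w>0$, the normalised integrand is a probability density, whose expectation we denote by $\E_w$.

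\section{Biorthogonal polynomials for the SoV measure}
\label{sec-pol}

This section collects the a priori information that we need on positive weights. For the Riemann--Hilbert approach to such polynomials we refer to \cite{ClaR}. The potential theory of section~\ref{sec-zeros} is in the spirit of \cite{GonR}.

\subsection{Elementary properties}

Let $\Xi_j^{p}$ be the span of the functions $e^{(2k-p+1)\omega_j\la}$, $0\le k<p$. A nonzero element of $\Xi_j^p$ has at most $p-1$ real zeros. A nonzero real-analytic function which is orthogonal to $\Xi_2^N$ for a weight $w>0$ changes sign at least $N$ times. Indeed, if it did so only at $t_1,\dots,t_k$ with $k<N$, it could not be orthogonal to $\cosh^{N-1-k}(\omega_2\la)\prod_i\sinh\omega_2(\la-t_i)$.

The function $\E_w\prod_i\sinh\omega_1(\la-\la_i)$ belongs to $\Xi_1^{N+1}$, and by Heine's formula it is orthogonal to $\Xi_2^N$. It has therefore $N$ simple real zeros $x_1<\dots<x_N$. We set
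\begin{equation}
 P=\prod_i\sinh\omega_1(\la-x_i),\quad \hat P=\prod_i\sinh\omega_2(\la-x_i),\quad \Pi=P\hat Pw,\quad n(t)=\#\{x_i\le t\}-\frac N2 .
\end{equation}
Note that $\Pi\ge0$ on $\R$. An integration by parts gives
\begin{equation}\label{logder}
 \frac{P'(\la)}{P(\la)}=-\int\frac{\omega_1^2\,n(t)\,dt}{\sinh^2\omega_1(\la-t)},\qquad 0<\Im\la<h_1,
\end{equation}
and similarly for $\hat P$. On the real axis $(\log|P\hat P|)'=\cL n$ in the sense of distributions, where
\begin{equation}\label{def-L}
 \cL n(t)=2\Omega\,n(t)+\mathrm{p.v.}\!\int\big(n(t)-n(t')\big)\sum_{j=1}^2\frac{\omega_j^2\,dt'}{\sinh^2\omega_j(t-t')} .
\end{equation}
For $|\Re z|<2$, this operator multiplies $e^{zt}$ by
\begin{equation}
 \sigma(z)=\frac{\pi z\,\sin(\pi z/2)}{\sin(h_1z/2)\,\sin(h_2z/2)},\qquad\text{with}\quad \sigma(\pm1)=\frac{2\pi}\vs .
\end{equation}

\begin{lemma}\label{lem-H}
The Cauchy transforms
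\begin{equation}
 C(\la)=\frac{\omega_2}\pi\int P(t)w(t)\coth\omega_2(t-\la)\,dt,\qquad H(\la)=\frac{\omega_2}\pi\int\frac{\Pi(t)\,dt}{\sinh\omega_2(t-\la)}
\end{equation}
satisfy $H=\hat PC$. The function $C$ is $ih_2$-periodic, with $C(t+i0)-C(t-i0)=2iP(t)w(t)$. The function
\begin{equation}\label{H-mid}
 H_0(t)=-iH(t+ih_2/2)=\frac{\omega_2}\pi\int\frac{\Pi(t')\,dt'}{\cosh\omega_2(t'-t)}
\end{equation}
is positive, $\log H_0$ is $\omega_2$-Lipschitz, and for $0<\eta<h_2$
\begin{equation}\label{H-bounds}
 H_0(t)\,\sin\omega_2\eta\le\Im H(t+i\eta)\le|H(t+i\eta)|\le\frac{H_0(t)}{\sin\omega_2\eta}.
\end{equation}
\end{lemma}

\begin{proof}
As a function of $t$, the ratio $[\hat P(t)-\hat P(\la)\cosh\omega_2(t-\la)]/\sinh\omega_2(t-\la)$ belongs to $\Xi_2^N$. This gives $H=\hat PC$. The rest follows from the Plemelj formula and from $|\sinh(u+iv)|^2=\sinh^2u+\sin^2v$.
\end{proof}

If $w$ is analytic, $H$ continues from above across $\R$ as $H+2i\Pi$, and this continuation vanishes at every $x_i$. To bound it we use the following standard fact.
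\begin{quote}
(F) A holomorphic function bounded by $A/|\Im\la|$ in a disc centred on $\R$ is bounded by $cA$ in any smaller concentric disc, with $c$ depending only on the two radii.
\end{quote}

\subsection{Comparison of two weights}

\begin{lemma}\label{lem-inter}
Let $w$ and $\tilde w=\varpi w$ be positive weights, with counting functions $n$ and $\tilde n$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\log\varpi$ is holomorphic for $|\Im\la|\le h_1/2$, and $|(\log\varpi)'-\omega_1|\le\omega_1/2$ there;
\item[(b)] $\varpi=e^{\omega_1\la}/\cosh\omega_1(\la-\nu)$, with $\nu\in\R$.
\end{itemize}
Then $|n-\tilde n|\le1$.
\end{lemma}

\begin{proof}
Any nontrivial real combination $\Phi=pP+q\varpi\tilde P$ is orthogonal to $\Xi_2^N$ for $w$, so it has at least $N$ sign changes. We claim that it has at most $N+1$ real zeros, counted with multiplicity.

In case (b) this holds because $\Phi\cosh\omega_1(\la-\nu)\in\Xi_1^{N+2}$. In case (a), with $pq\ne0$, we apply the argument principle to $\Phi/P=p+q\varpi\tilde P/P$ on a long rectangle $|\Im\la|\le h_1/2$. On the top side $\tilde P/P>0$ and $\pi/4\le\arg\varpi\le3\pi/4$. Thus $\Phi/P$ stays in an open half-plane and its argument varies by less than $\pi$. The same holds on the bottom side. On the left side $\varpi\to0$ and the variation is $o(1)$. On the right side $\varpi\to\infty$ and the variation is at most $3\pi/2+o(1)$. The winding number is therefore at most $1$, which proves the claim.

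It follows that no $\Phi$ has a multiple real zero. Hence the Wronskian of $P$ and $\varpi\tilde P$ does not vanish on $\R$, and their zeros interlace.
\end{proof}

Let $n_N$ be the counting function of $w_*$. Let $w=w_*e^{g}>0$, with $g$ holomorphic and $|g'|\le K\omega_1/2$ for $|\Im\la|\le h_1/2$, where $K$ is an integer. We apply (a) $K$ times with $\varpi=e^{\omega_1\la+g/K}$, then (b) once, and then (a) $K+1$ times to remove the factors $e^{\omega_1\la}$. For all $N$ and $\nu$, the counting function $n$ of the weight
\begin{equation}\label{w-nu}
 w_\nu(\la)=\frac{w(\la)}{\cosh\omega_1(\la-\nu)}\qquad\text{thus satisfies}\qquad |n-n_N|\le 2K+2 .
\end{equation}

\subsection{Distribution of the zeros}
\label{sec-zeros}

In this subsection the weight is $w_*$. We first describe the possible scaling limits of $n_N$.

\begin{lemma}\label{lem-blow}
Let $N_k$ be odd, $t_k\ge0$ and $M_k\to\infty$, with $|n_{N_k}(t_k+t)|\le cM_ke^{|t|}$ for all $t$. Suppose that $n_{N_k}(t_k+t)/M_k$ converges almost everywhere to a non-constant function $n(t)$, and that $r\sinh(t_k+t)/(\vs M_k)\to v(t)$. Then $\cL n-v$ is a non-increasing function, which vanishes inside the convex hull of the support of $dn$.
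\end{lemma}

\begin{proof}
Let $\Pi_k$ and $H_k$ be $\Pi(t_k+\cdot)$ and $H(t_k+\cdot)$ divided by $H_0(t_k)$. Locally in $|\Im\la|<h_1/2$, the function $U_k=M_k^{-1}\log|\Pi_k|$ is the logarithmic potential of a convergent sequence of measures on $\R$, plus a harmonic function whose gradient converges, by \eqref{logder}. By \eqref{H-mid} and Jensen's inequality, the mean of $U_k$ over any bounded real interval is at most $o(1)$. Along a subsequence there are thus two possibilities \cite[Section 3.2]{Hor}. Either $U_k\to U\equiv-\infty$ locally uniformly, or $U_k$ converges in $L^1_{\rm loc}$, in the strip and on $\R$, to a subharmonic function $U$. In the second case $U\le0$ almost everywhere on $\R$, and $U'=\cL n-v$.

Suppose that $U(t_0)<0$ at a point $t_0$ of the support of $dn$. By Hartogs' lemma, $\Pi_k\to0$ uniformly near $t_0$. By \eqref{H-bounds} and (F), the continuations of $H_k$ form a normal family near $t_0$, with no limit identically zero. The number of their zeros near $t_0$ is then bounded, whereas it is at least of order $M_k$. Hence $U\ge0$ on the support, and the first possibility is excluded.

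On each component of the complement of the support, $U$ is strictly concave, and continuous up to the finite endpoints by monotone convergence. Since $U\le0$ there, no component is bounded. The support is thus an interval, on which $U=0$ almost everywhere. Outside it, $U$ is concave, non-positive, and tends to $0$ at the endpoints. So $U$ is concave on $\R$.
\end{proof}

\begin{prop}\label{prop-zeros}
We have $|n_N(t)|\le c\cosh t$ for all $N$ and $t$. Moreover $n_N$ converges almost everywhere to a function $n_\infty$ such that
\begin{equation}\label{LLN}
 n_\infty(t)=\frac r{2\pi}\sinh t+o(e^{|t|}),\qquad t\to\pm\infty .
\end{equation}
\end{prop}

\begin{proof}
\emph{Monotonicity in $N$.} The polynomials for $N$ and $N+2$ are odd. Any nontrivial real combination of them has at least $N$ sign changes and at most $N+2$ real zeros. By symmetry it has no multiple positive zero. So the positive zeros of the two polynomials interlace, and $n_{N+2}(t)\ge n_N(t)$ for $t>0$.

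\emph{Lower bound.} Put $\tilde\Pi(t)=\Pi(t)/|\sinh\omega_2(t-x_N)|$. As $H(x_N)=0$, the function $\tilde\Pi$ has the same integral on both sides of $x_N$. Let $I=[x_N-2,x_N-1]$, and assume that $x_N\ge2$. For $u>0$ and $x\le x_N$,
\[
 \log\sinh\omega_j(x_N+u-x)\le\int_I\log|\sinh\omega_j(t-x)|\,dt+c\,(1+u).
\]
Jensen's inequality then gives $\tilde\Pi(x_N+u)\le\exp\big[(cN-c'e^{x_N})(1+u)\big]\int_I\tilde\Pi$. Hence $e^{x_N}=O(N)$. Since $n_N(x_N)=N/2$, monotonicity gives $\lim_Nn_N(t)\ge ce^t$ for large $t$.

\emph{Upper bound.} Let $\psi$ be a smooth even probability density on $[-1,1]$. Let $A_N$ be the maximum of $(n_N*\psi)(t)/\cosh t$, attained at $t_N\ge0$. Suppose that $A_N\to\infty$ along a subsequence. After a further extraction, we are in the setting of Lemma~\ref{lem-blow} with $M_N=A_N\cosh t_N$ and $v=0$. The limit satisfies $|n*\psi|\le\beta$ and $(n*\psi)(0)=\beta(0)=1$, where $\beta(t)=\lim\cosh(t_N+t)/\cosh t_N$. By \eqref{def-L},
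\[
 \cL(n*\psi)(0)\ge\cL\beta(0)=2\pi/\vs>0 .
\]
If $t_N\to\infty$, then $\beta=e^t$, and $n*\psi$ and $\cL(n*\psi)$ vanish at $-\infty$. If $t_N\to t_*<\infty$, both functions vanish at $-t_*\le0$ by symmetry. In either case $n$ is not constant, so $\cL(n*\psi)$ is non-increasing and $\cL(n*\psi)(0)\le0$. This is a contradiction, so $A_N$ is bounded.

\emph{Asymptotics.} Let $t_k\to\infty$. Any limit $n$ of $e^{-t_k}n_\infty(t_k+\cdot)$ is also a limit as in Lemma~\ref{lem-blow}, with $M_k=e^{t_k}$ and $N_k$ large enough. Since $ce^t\le n\le c'e^t$, the convex hull of the support is $\R$, and $\cL n=re^t/(2\vs)$. The Fourier transform of the bounded function $e^{-t}n(t)-r/4\pi$ is then annihilated by $\sigma(1+ik)$, which has no real zero. Hence $n=re^t/4\pi$.
\end{proof}

\section{Form factors of separate states: main results}
\label{sec-main}

We now state our results. Their proofs are given in section~\ref{sec-proofs}.

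\subsection{The original SoV determinant representation}

To the field $e^{a\varphi}$, $a\in\R$, we associate
\begin{equation}
 \alpha=2a\,(b+b^{-1}),\qquad \phi=\pi\alpha/\Omega .
\end{equation}
In the prescription of \cite{Smi,Luk}, its truncated matrix element between the states $Q_1$ and $Q_2$ is
\begin{equation}\label{SoV-det}
 z_N[Q_1Q_2e^{\alpha\la}]=\det_{|j|,|k|\le\frac{N-1}2}\left[\int Q_1(\la)\,Q_2(\la)\,e^{(\alpha+2j\omega_1+2k\omega_2)\la}\,d\la\right].
\end{equation}
We normalise the two states, and we divide by the vacuum expectation value:
\begin{equation}\label{def-FF}
 \mathcal F_N^{\alpha}(Q_1,Q_2)=\frac{z_N[Q_1Q_2e^{\alpha\la}]}{\sqrt{z_N[Q_1^2]\,z_N[Q_2^2]}}\ \frac{z_N[Q_0^2]}{z_N[Q_0^2e^{\alpha\la}]} .
\end{equation}
The sign of this real number depends on the signs chosen for $Q_1$ and $Q_2$. The product $\mathcal F^\alpha_N\mathcal F^{\alpha'}_N$ does not, and it is the quantity which enters the spectral expansion of a two-point function.

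\subsection{Slavnov-type determinant representation}

Let $Q_1,Q_2$ be separate functions, with data $L_1,L_2$ and measures $\rho_1,\rho_2$ as in \eqref{def-rho}. Let $\theta_1,\dots,\theta_M$ be the list of the roots of $Q_1$ followed by those of $Q_2$. Repetitions are allowed. We define
\begin{equation}\label{def-y}
 y(\la)=\exp\bigg[ir\sinh\la-i\phi+\int\frac{dt}{2\pi i}\,(L_1+L_2)'(t)\log\Big(1+\frac\vs{\cosh(\la-t)}\Big)\bigg]\prod_{j=1}^M\Big(1-\frac{i\vs}{\sinh(\la-\theta_j)}\Big).
\end{equation}
Let $\cC_-=\R-ih_1/2$. Let $\cC_+$ be the line $\R+ih_1/2$, deformed on a bounded part so as to pass below all the $\theta_j$, with $-h_1/4\le\Im\la\le h_1/2$. Both contours run from left to right. On $\cC_+\cup\cC_-$ we consider the kernel
\begin{equation}\label{def-K}
 \mathsf K(\la,\la')=\frac{i\epsilon}{2\pi}\,\frac{y(\la')^{\epsilon'}}{\sinh\big(\la-\la'+\frac i2(\epsilon+\epsilon')h_1\big)},\qquad \la\in\cC_\epsilon,\quad\la'\in\cC_{\epsilon'}.
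\end{equation}
It is regular, and it decays doubly exponentially in $\la'$. Its Fredholm determinant defines
\begin{equation}\label{def-D}
 \sD_\alpha(Q_1,Q_2)=e^{iM\phi/2}\,\det(1-\mathsf K).
\end{equation}
Finally, we set $\langle\rho,\rho'\rangle=\iint\log F(x-x')\,d\rho(x)\,d\rho'(x')$, where
\begin{equation}\label{def-F}
 \log F(u)=-\int_\R e^{iku}\,\frac{\sinh(kh_1/2)\,\sinh(kh_2/2)}{k\,\cosh(\pi k/2)\,\sinh\pi k}\,dk,\qquad|\Im u|<\pi .
\end{equation}
The function $F(u)$ is the minimal form factor of the model \cite{KouM} at the point $u+i\pi$.

\begin{theorem}\label{th-main}
There exist nonzero numbers $\mathcal A_N(Q)$, independent of $\alpha$, and $\mathcal Z_N(\alpha)$, independent of the states, such that for all separate functions $Q_1,Q_2$ and all $\alpha\in\R$,
\begin{equation}\label{main}
 \lim_{N\to\infty}\frac{z_N[Q_1Q_2e^{\alpha\la}]}{\mathcal A_N(Q_1)\,\mathcal A_N(Q_2)\,\mathcal Z_N(\alpha)}
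 =e^{\frac12\langle\rho_1+\rho_2,\,\rho_1+\rho_2\rangle}\ \sD_\alpha(Q_1,Q_2).
\end{equation}
\end{theorem}

The cutoff-dependent factors cancel in \eqref{def-FF}, which leads to our formula for the form factors.

\begin{theorem}\label{th-FF}
We have $\sD_0(Q,Q)\ne0$ for every separate function $Q$, and $\sD_\alpha(Q_0,Q_0)\ne0$ for every $\alpha\in\R$. For all separate functions $Q_1,Q_2$ and all $\alpha,\alpha'\in\R$,
\begin{multline}\label{FF}
 \lim_{N\to\infty}\mathcal F_N^\alpha(Q_1,Q_2)\,\mathcal F_N^{\alpha'}(Q_1,Q_2)
 =e^{-\langle\rho_1-\rho_2,\,\rho_1-\rho_2\rangle}\\
 \times\frac{\sD_\alpha(Q_1,Q_2)\,\sD_{\alpha'}(Q_1,Q_2)}{\sD_0(Q_1,Q_1)\,\sD_0(Q_2,Q_2)}\
 \frac{\sD_0(Q_0,Q_0)^2}{\sD_\alpha(Q_0,Q_0)\,\sD_{\alpha'}(Q_0,Q_0)} .
\end{multline}
\end{theorem}

\begin{rem}
The contour $\cC_+$ is equivalent to the line $\R+ih_1/2$ together with small circles around the roots. For distinct roots, the circles contribute an $M\times M$ block with rows and columns labelled by the Bethe roots, see \eqref{discrete}. The two lines carry the corrections which are exponentially small in the volume. For $M=0$, \eqref{main} is an analogue of the Borodin--Okounkov formula for Toeplitz determinants \cite{BorO}.
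\end{rem}

\begin{rem}
Taking $\alpha'=0$ and $Q_1=Q_2$ in \eqref{FF} gives the limit of the diagonal element $\mathcal F_N^\alpha(Q_1,Q_1)$ in any excited state.
\end{rem}

These two theorems do not require $Q_1$ or $Q_2$ to be on-shell. When both are, we obtain the following property. It was expected on formal grounds \cite{CaeK}, but the usual argument needs infinitely many rows in \eqref{SoV-det}.

\begin{theorem}\label{th-ortho}
If $Q_1\ne Q_2$ are on-shell, then $\sD_0(Q_1,Q_2)=0$. Hence $\mathcal F_N^0(Q_1,Q_2)\to0$.
\end{theorem}

\section{Form factors of separate states: details of the computations}
\label{sec-proofs}

We prove Theorem~\ref{th-main} first for positive weights, then for complex weights without zeros, and finally in the presence of roots.

Let $\mathcal G$ be the space of functions $g$ which are holomorphic in some strip slightly wider than $|\Im\la|\le h_1/2$, with $g'=O(e^{-|\Re\la|})$ there. We call $g$ real if it is real on $\R$. We write
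\begin{equation}
 [g]=g(+\infty)-g(-\infty),\quad \bar g=\frac{g(+\infty)+g(-\infty)}2,\quad \mu_g(t)=\frac{g(t+ih_1/2)-g(t-ih_1/2)}{2\pi i},
\end{equation}
and $\Gamma_g(\la)=\int\mu_g(\nu)\tanh(\la-\nu)\,d\nu$. The function $\Gamma_g$ continues to a bounded function slightly beyond $|\Im\la|\le\pi/2$. By Liouville's theorem,
\begin{equation}\label{g-rep}
 g(\la)=\bar g+\omega_1\int\mu_g(\nu)\tanh\omega_1(\la-\nu)\,d\nu .
\end{equation}
To the weight $w=w_*e^{\alpha\la+g}$ we associate
\begin{equation}\label{def-B}
 B(\la)=\exp\Big(-\frac r\vs\sin\frac{h_1}2\,\cosh\la+\frac{\alpha\la}{\omega_1}+\Gamma_g(\la)\Big).
\end{equation}
This function is designed so that the two expressions of $\kappa$ in
\begin{equation}\label{def-kappa}
 \kappa(t)=\frac{B(t+i\pi/2)}{w(t+ih_1/2)}=\frac{B(t-i\pi/2)}{w(t-ih_1/2)},\qquad y(\la)=\frac{B(\la-ih_2/2)}{B(\la+ih_2/2)},
\end{equation}
agree, as do their natural logarithms. We shall see that this $y$ coincides with \eqref{def-y}. On $L^2(\R)$ we define the trace class operators
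\begin{equation}
 \cK_\pm(t,t')=y(t\pm ih_1/2)^{\pm1}\,s(t-t'\pm i\delta),\qquad \cK=\cK_++\cK_-,\qquad \mathcal D(g,\alpha)=\det(1-\cK),
\end{equation}
and the bounded operator $\mathcal Hu(t)=\mathrm{p.v.}\int u(t')\,dt'/\sinh(t'-t)$.

\subsection{Proof of Theorem~\ref{th-main} for positive weights: the resolvent}

Let $g$ be real, and let $W_N(\nu)=\E_w\sum_i\tanh\omega_1(\nu-\la_i)$. Let $P$ and $n$ refer to the weight $w_\nu$ of \eqref{w-nu}. Then $P(t+ih_1/2)$ is proportional to $\E_w\prod_i\big[\cosh\omega_1(t-\la_i)/\cosh\omega_1(\nu-\la_i)\big]$, so that
\begin{equation}\label{W-P}
 \omega_1W_N(\nu)=\frac{P'}P(\nu+ih_1/2)=\int\frac{\omega_1^2\,n(t)\,dt}{\cosh^2\omega_1(\nu-t)} .
\end{equation}
A star will indicate the case $g=0$, $\alpha=0$. By \eqref{w-nu} and Proposition~\ref{prop-zeros},
\begin{equation}\label{W-bounds}
 |W_N(\nu)-W^*_N(\nu)|\le c,\qquad |W^*_N(\nu)|\le c'\cosh\nu ,
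\end{equation}
where $c$ depends only on a bound for $|\alpha+g'|$ in the strip.

\begin{prop}\label{prop-W}
For real $g$ and $\alpha$, the operator $1-\cK$ is invertible. Let $u^\pm_\nu(t)$ be the kernel of $\cK_\pm(1-\cK)^{-1}$ at $(t,\nu)$, and let $u_\nu=u^+_\nu+u^-_\nu$. Then
\begin{equation}\label{W-lim}
 \lim_{N\to\infty}\omega_1W_N(\nu)=(\log\kappa)'(\nu)-X(\nu),\qquad X(\nu)=\mathcal Hu_\nu(\nu)+i\pi\big(u_\nu^+-u_\nu^-\big)(\nu).
\end{equation}
\end{prop}

\begin{proof}
We fix $\nu$ and work with the weight $w_\nu$.

\smallskip
\emph{Step 1: passage to the limit.} From any subsequence we can extract one along which $n$ converges almost everywhere. By \eqref{w-nu}, the limit satisfies \eqref{LLN}. We divide $P$, $\hat P$ and $H$ by their moduli at $ih_1/2$, $ih_2/2$ and $ih_2/2$ respectively. By \eqref{logder}, and because $|P(t+i\eta)|$ increases with $\eta\in[0,h_1/2]$, we may assume that $P$ converges to an entire function, and likewise $\hat P$.

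The jump of $H$ is now $2ic_NP\hat Pw_\nu$, where $c_N$ is bounded by \eqref{H-mid}. By (F), we may assume that $c_N$ converges, and that $H$ converges together with its continuation across $\R$. The limit satisfies $\Im H>0$ above $\R$. If $c_N\to0$, it is real, hence strictly increasing, on $\R$. This is impossible, since it vanishes at the infinitely many zeros of $\hat P$. So $\lim c_N>0$, and we absorb this constant into $P$.

From now on all symbols denote the limits. They satisfy $H=\hat PC$, the periodicity and jump relations of Lemma~\ref{lem-H}, and \eqref{H-bounds} with $\log H_0$ Lipschitz. As $\Im H>0$ above $\R$, the real zeros of the continued $H$ are simple, with $H'>0$. Hence the $x_i$ are simple and $C(x_i\pm i0)\ne0$. From \eqref{logder} and \eqref{LLN},
\[
 \log|P(t+i\eta)|=\frac{r\cos(\eta-h_1/2)}{2\sin(h_1/2)}\cosh t+o(e^{|t|}),
\]
and the same holds for $\hat P$ with $h_2$. Together with \eqref{H-bounds}, this shows that $\chi=H/\Pi$ satisfies
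\begin{equation}\label{lens}
 \log|\chi(t+i\eta)|=-r\sin\eta\,\cosh t+o(e^{|t|}),
\end{equation}
locally uniformly for $\eta>0$, up to slightly beyond $h_1/2$.

\smallskip
\emph{Step 2: the functional equation.} Let $f(\la)=P(\la)/\cosh\omega_1(\la-\nu)$. It is $ih_1$-periodic because $N$ is odd. Let $G(\la)=C(\la-ih_2/2)$ for $|\Im\la|<h_2/2$. It is real on $\R$, and the jump relation
\[
 G(\la-ih_2/2)-G(\la+ih_2/2)=2if(\la)\,w(\la)
\]
continues it slightly beyond $|\Im\la|\le\pi/2$, with simple poles at $\nu\pm i\pi/2$ and no other singularity. We put $\gamma=G/B$ and $u^\pm(t)=y(t\pm ih_1/2)^{\pm1}\gamma(t\pm i\delta)$. At $\la=t\pm ih_1/2$, the jump relation reads
\begin{equation}\label{f-gamma}
 \frac{2if(t+ih_1/2)}{\kappa(t)}=u^+(t)-\gamma(t+i\pi/2),\qquad \frac{2if(t-ih_1/2)}{\kappa(t)}=\gamma(t-i\pi/2)-u^-(t).
\end{equation}
The periodicity of $f$ therefore gives
\begin{equation}\label{func-eq}
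 \gamma(t+i\pi/2)+\gamma(t-i\pi/2)=u(t),\qquad u=u^++u^- .
\end{equation}

\smallskip
\emph{Step 3: a bound on $\Im\chi$.} We show that $\Im\chi<2$ for $0<\Im\la\le h_1/2$ and $|\Re\la|$ large. By \eqref{lens}, only the range $\Im\la\le h_1/8$ needs an argument.

The function $Z=\chi-i$ continues meromorphically to $|\Im\la|\le h_1/4$ and is real on $\R$. Its poles are the $x_i$, with residues $a_i=2H'(x_i)/\Pi''(x_i)>0$. On the lines $\Im\la=\pm h_1/4$ it equals $\mp i$, up to doubly exponentially small terms. Every unit interval contains a point $t$ at distance at least $ce^{-|t|}$ from all the $x_i$. On the vertical segment through such a point, $\log|\Pi|\ge-O(|t|e^{|t|})$, and so $\log|Z|\le O(|t|e^{|t|})$ by (F).

We may thus apply the residue theorem to $Z(\la)e^{-\varepsilon\cosh2\la}/\sinh(\la-\la_0)$, for $\varepsilon>0$ and $0<\Im\la_0\le h_1/8$:
\[
 Z(\la_0)e^{-\varepsilon\cosh2\la_0}=\sum_i\frac{a_i\,e^{-\varepsilon\cosh2x_i}}{\sinh(\la_0-x_i)}
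 +\bigg(\int_{\R-ih_1/4}-\int_{\R+ih_1/4}\bigg)\frac{Z(\la)\,e^{-\varepsilon\cosh2\la}}{\sinh(\la-\la_0)}\,\frac{d\la}{2\pi i}.
\]
Each term of the sum has a negative imaginary part. As $\varepsilon\to0$, the contributions of the constants $\mp i$ to the two integrals cancel, because $\int d\la/\sinh(\la-\la_0)$ equals $i\pi$ on the lower line and $-i\pi$ on the upper one. Hence $\Im Z(\la_0)\le O(e^{-|\Re\la_0|})$, which proves the claim.

\smallskip
\emph{Step 4: decay of $\gamma$.} Let $E=1+i\chi/2$, and let $|\Re\la|$ be large. By Step~3, $\Re E>0$ for $0\le\Im\la\le h_1/2$, away from the $x_i$. Moreover,
\[
 G(\la+ih_2/2)=\begin{cases}H(\la)/\hat P(\la)&\text{if }-h_2/2\le\Im\la<0,\\ -2iP(\la)\,w_\nu(\la)\,E(\la)&\text{if }\ 0\le\Im\la\le h_1/2.\end{cases}
\]
So $\gamma$ has no zero in the two half-strips $0\le\Im\la\le\pi/2$, $|\Re\la|$ large. Let $\vartheta$ be its argument, measured from the real axis. We follow the above expressions along the segment from $t-ih_2/2$ to $t+ih_1/2$, with $t$ not a zero of $P$.

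On the lower part, $\arg\hat P$ increases by $\pi n(t)$. The argument of $H$ stays in $(-\pi,0)$ and $H(t-i0)=-2i\Pi(t)E(t)$, so it goes from $-\pi/2$ to $-\pi/2+\arg E(t)$. On the upper part, $\arg P$ increases by $\pi n(t)$, and $\arg w$ increases by $\Im\log w(t+ih_1/2)=\Im\log B(t+i\pi/2)$. The argument of $1/\cosh\omega_1(\la-\nu)$ changes by $\mp\pi/2$ for $t\to\pm\infty$. Altogether,
\[
 \vartheta(t+i\pi/2)=\mp\pi/2+\arg E(t+ih_1/2),\qquad t\to\pm\infty .
\]
By \eqref{lens}, the last term tends to zero with all its derivatives. Inside the half-strips $\vartheta=O(e^{|t|})$, since the arguments of $P$ and $\hat P$ are Poisson integrals of $n$. The half-strips have width $\pi/2$, so the critical growth in the Phragm\'en--Lindel\"of principle is $e^{2|t|}$. It follows that $\vartheta\pm\Im\la$ tends to zero together with its gradient. Thus $\partial_t\log|\gamma|\to\mp1$, and $\gamma=O(e^{-|\Re\la|/2})$ at both ends of the strip $|\Im\la|\le\pi/2$.

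\smallskip
\emph{Step 5: the residue computation.} We have
\begin{equation}\label{Plemelj}
 (s*u)(t\pm i\pi/2)=\frac{u(t)}2\mp\frac{\mathcal Hu(t)}{2\pi i}.
\end{equation}
By \eqref{func-eq}, $\gamma-s*u$ therefore extends to an $i\pi$-antiperiodic function. It vanishes at both ends of the cylinder and has exactly one simple pole per period, at $\nu+i\pi/2$. After rescaling $\gamma$ by a nonzero constant,
\begin{equation}\label{gamma-rep}
 \gamma(\la)=s(\la-\nu)+(s*u)(\la),\qquad\text{and hence}\qquad (1-\cK)u=\cK(\cdot,\nu).
\end{equation}

This equation is thus solvable in $L^2(\R)$ for every $\nu$. If $\ell\cK=\ell$, then $\ell(\nu)=\int\ell(t)\cK(t,\nu)\,dt=\int\ell\,(1-\cK)u=0$ for every $\nu$. By the Fredholm alternative, $1-\cK$ is invertible, and $u^\pm=u^\pm_\nu$. Inserting \eqref{Plemelj} and \eqref{gamma-rep} in \eqref{f-gamma}, we find that
\[
 f(t+ih_1/2)\ \propto\ \kappa(t)\Big[\frac1{\sinh(t-\nu)}-\mathcal Hu_\nu(t)-i\pi\big(u_\nu^+-u_\nu^-\big)(t)\Big].
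\]
By \eqref{W-P}, the limit of $\omega_1W_N(\nu)$ is the ratio of the constant term to the residue of this function at $t=\nu$. This is \eqref{W-lim}, whatever the subsequence.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main} for weights without zeros}

The function $X^*$ is real and bounded. We define on $\mathcal G$ the linear functional
\begin{equation}\label{def-Lambda}
 \Lambda_N(g)=N\bar g-\int\mu_g(\nu)\big(\omega_1W_N^*(\nu)+X^*(\nu)\big)\,d\nu ,
\end{equation}
which is real for real $g$. By \eqref{g-rep}, $\Lambda_N(g)-\E_{w_*}\sum_ig(\la_i)$ does not depend on $N$. By \eqref{W-bounds} and \eqref{W-lim}, $\Lambda_N(g)$ converges if $\bar g=0$ and $g'=O(e^{-2|\Re\la|})$. In particular,
\begin{equation}\label{Lambda-lim}
 \Lambda_N(g)\to-\int\mu_g\,(\log\kappa_*)'=\frac r{2\pi}\int g(\la)\cosh\la\,d\la\qquad\text{if } g=O(e^{-2|\Re\la|}).
\end{equation}
We also set $\mathcal Q(g)=\frac1{2\pi}\int\widehat{g'}(k)\,\widehat{g'}(-k)\,dk/\sigma(ik)$.

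\begin{prop}\label{prop-g}
For all $g\in\mathcal G$ and $\alpha\in\R$,
\begin{equation}\label{lim-g}
 \lim_{N\to\infty}e^{-\Lambda_N(g)}\,\frac{z_N[w_*e^{\alpha\la+g}]}{z_N[w_*e^{\alpha\la}]}
 =\exp\Big(\frac{\alpha[g]}{2\Omega}+\frac{\mathcal Q(g)}2\Big)\,\frac{\mathcal D(g,\alpha)}{\mathcal D(0,\alpha)} .
\end{equation}
The sequence is locally uniformly bounded on finite-dimensional subspaces of $\mathcal G$.
\end{prop}

\begin{proof}
Let first $g$ be real. We write $\mu=\mu_g$ and $\Gamma=\Gamma_g$, and consider $w=w_*e^{\alpha\la+\tau g}$ for $0\le\tau\le1$. By \eqref{g-rep},
\[
 \partial_\tau\log z_N[w]-\Lambda_N(g)=-\int\mu\,\big(\omega_1W_N-\omega_1W_N^*-X^*\big).
\]
By \eqref{W-bounds} this is uniformly bounded. By Proposition~\ref{prop-W} and dominated convergence, it tends to
\begin{equation}\label{var-lim}
 -\int\mu\,\Big(\log\frac\kappa{\kappa_*}\Big)'+\int\mu X .
\end{equation}
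From the definitions,
\begin{equation}\label{Fourier}
 \hat\mu=\frac{\sinh(kh_1/2)}{\pi k}\,\widehat{g'},\qquad \widehat{\Gamma'}=\frac{\sinh(kh_1/2)}{\sinh(\pi k/2)}\,\widehat{g'} .
\end{equation}
Hence $(\log\kappa/\kappa_*)'+\alpha/\omega_2$ has Fourier transform $-\tau\,\widehat{g'}\sinh(kh_2/2)/\sinh(\pi k/2)$. The first term in \eqref{var-lim} is thus $\alpha[g]/2\Omega+\tau\mathcal Q(g)$.

We show that the second term is $\partial_\tau\log\mathcal D(\tau g,\alpha)$. We have $\Gamma(t\pm i\pi/2)=\Gamma_0(t)\pm i\pi\mu(t)$, where $\Gamma_0(t)=\mathrm{p.v.}\int\mu(\nu)\coth(t-\nu)\,d\nu$ is bounded. Therefore
\[
 \partial_\tau\cK_\pm(t,t')=\cK_\pm(t,t')\,\big[\Gamma(t\pm i\delta)-\Gamma_0(t)\mp i\pi\mu(t)\big].
\]
We apply the identity $s(p-q)(\tanh p-\coth q)=-s(p)/\sinh q$ with $p=t-\nu\pm i\delta$ and $q=t'-\nu$, and integrate against $\mu(\nu)$. This gives
\[
 \partial_\tau\cK=[\cK,\Gamma_0]-\cK\,\mu\,\mathcal H-i\pi\,\mu\,(\cK_+-\cK_-).
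\]
The commutator does not contribute to $\partial_\tau\log\mathcal D=-\Tr(1-\cK)^{-1}\partial_\tau\cK$, and the two other terms give $\int\mu X$. Integrating over $\tau$, we obtain \eqref{lim-g} and the uniform bound for real $g$.

Now let $g=g_1+\zeta g_2$, with $g_1,g_2$ real and $\zeta\in\mathbb C$. The sequence in \eqref{lim-g} and the right-hand side are entire in $\zeta$. By \eqref{def-z}, the modulus of each term of the sequence is at most its value at $\Re\zeta$. Vitali's theorem concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main} in the presence of Bethe roots}
\label{sec-roots}

We first move the roots to the domain $h_1/2<\Im\theta<\pi-h_1/2$. There, the branch of $g_\theta(\la)=\log\tanh\frac{\la-\theta}2$ which vanishes at $+\infty$ belongs to $\mathcal G$. It satisfies $[g_\theta]=i\pi$ and $g_\theta'=2\pi i\,s(\la-\theta+i\pi/2)$. So Proposition~\ref{prop-g} applies to
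\[
 g=g_L+\sum_{j=1}^Mg_{\theta_j},\qquad g_L=s*(L_1+L_2),\qquad g'=2\pi i\,s*(\rho_1+\rho_2).
\]
We have $\alpha[g]/2\Omega=iM\phi/2$. Since $\hat s=1/(2\cosh\frac{\pi k}2)$, we also have $\mathcal Q(g)=\langle\rho_1+\rho_2,\rho_1+\rho_2\rangle$. By \eqref{Fourier} and
\[
 \int\log\Big(1+\frac\vs{\cosh t}\Big)e^{-ikt}\,dt=\frac{4\pi\sinh(kh_1/2)\sinh(kh_2/2)}{k\sinh\pi k},
\]
the function $y$ of \eqref{def-kappa} is given by \eqref{def-y}.

The identity $\det(1-UV)=\det(1-VU)$ turns $\mathcal D$ into the determinant of the $2\times2$ block kernel $s(t-t'+i\epsilon\delta)\,y(t'+i\epsilon'h_1/2)^{\epsilon'}$. With $\la=t+i\epsilon h_1/2$ and $\la'=t'+i\epsilon'h_1/2$, this is \eqref{def-K}. Hence $\mathcal D=\det(1-\mathsf K)$. In each term of the Fredholm series we can deform $\cC_+$ downwards as in section~\ref{sec-main}. The right-hand side of \eqref{main} is then holomorphic for $-h_1/4<\Im\theta_j<\pi-h_1/2$.

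To continue the left-hand side, we separate from $g_\theta$ its asymptotic part
\[
 a_\theta(\la)=-\frac{\cosh(\la+\theta)}{\cosh^2\la}-\frac{i\pi}2\,(1-\tanh\la).
\]
This element of $\mathcal G$ is entire in $\theta$, and $g_\theta-a_\theta=O(e^{-2|\Re\la|})$. By \eqref{Lambda-lim},
\[
 \Lambda_N(g_\theta-a_\theta)\to c(\theta)=\frac r{2\pi}\int(g_\theta-a_\theta)(\la)\,\cosh\la\,d\la .
\]
Shifting the contour to $\R-ih_1/2$ continues $c(\theta)$ to $\Im\theta>-h_1/4$. Now consider
\[
 J_N(\theta_1,\dots,\theta_M)=e^{-\Lambda_N(g_L+\sum_ja_{\theta_j})}\ \frac{z_N\big[w_*e^{\alpha\la+g_L}\prod_j\tanh\frac{\la-\theta_j}2\big]}{z_N[w_*e^{\alpha\la}]},
\]
which is holomorphic for $|\Im\theta_j|<\pi$. For real $\la$, and locally uniformly in $\theta$,
\[
 \Big|\tanh\frac{\la-\theta}2\Big|\le\exp\Big(\Re a_\theta(\la)+\frac{c'}{\cosh^2\la}\Big).
\]
The exponents on the right lie in a finite-dimensional subspace of $\mathcal G$, and $\Lambda_N(\cosh^{-2})$ is bounded. So $J_N$ is locally uniformly bounded, by Proposition~\ref{prop-g}. It converges when $h_1/2<\Im\theta_j<\pi-h_1/2$ for all $j$. By Vitali's theorem it converges everywhere, and its limit at real roots is given by analytic continuation. This proves \eqref{main}, with
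\begin{equation}\label{A-Z}
 \mathcal A_N(Q)=\exp\Big[\Lambda_N(s*L)+\sum_{j}\big(\Lambda_N(a_{\theta_j})+c(\theta_j)\big)\Big],\qquad
 \mathcal Z_N(\alpha)=\frac{z_N[w_*e^{\alpha\la}]}{\mathcal D(0,\alpha)},
\end{equation}
where the sum runs over the roots of $Q$. \qed

\subsection{Proof of Theorem~\ref{th-FF}}

Formula \eqref{FF} follows from \eqref{main} once its denominators are known to be nonzero. For $\sD_\alpha(Q_0,Q_0)$ this is part of Proposition~\ref{prop-W}. It remains to treat $\sD_0(Q,Q)$. We write $\E=\E_{w_*}$.

We first show that the one-point density of $\E$ is locally bounded, uniformly in $N$. Let
\[
 V=1+\sum_i\cosh^{-2}\la_i+\Big|\sum_i\tanh\la_i\Big| .
\]
Proposition~\ref{prop-g}, applied to $\pm\cosh^{-2}$ and $\pm\tanh$, bounds exponential moments of the two sums. So $\E V^2\le c$. Let $\psi$ be Lipschitz, supported in a fixed bounded interval $I$, with $|\psi|\le1$ and $\psi'\ge-1$. An integration by parts in \eqref{def-z} gives
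\[
 \E\sum_i\psi'(\la_i)=\E\Big[\frac r\vs\sum_i\psi(\la_i)\sinh\la_i-\sum_{i<j}\big(\psi(\la_i)-\psi(\la_j)\big)S(\la_i-\la_j)\Big],
\]
where $S(u)=\omega_1\coth\omega_1u+\omega_2\coth\omega_2u$.

We write $S(u)=\Omega\operatorname{sgn}u+\tilde S(u)$, with $0\le u\tilde S(u)\le ce^{-2|u|}$. Since $\psi'\ge-1$, the terms with $\tilde S$ contribute at most $cV^2$. So do those with $\operatorname{sgn}$, because $|\sum_j\operatorname{sgn}(\la-\la_j)|\le cV$ for $\la\in I$. Hence $\E\sum_i\psi'(\la_i)\le c$. We now let $\psi$ rise linearly from $0$ to $1$ on $[t,t+\varepsilon]$, and then decrease with slope $-1$. The mean number of points in $[t,t+\varepsilon]$ is then $O(\varepsilon)$, as claimed.

On $\R$ we have $\log(Q^2/w_*)=2\,s*L+2\sum_j\Re a_{\theta_j}+e$, where the remainder $e$ is $O(e^{-2|\la|})$ apart from logarithmic singularities at the roots. By the above, $\E\sum_ie(\la_i)$ is bounded. Jensen's inequality and \eqref{A-Z} then give
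\[
 \frac{z_N[Q^2]}{z_N[w_*]}\ge\exp\Big(\E\sum_i\log\frac{Q^2}{w_*}(\la_i)\Big)\ge c\,|\mathcal A_N(Q)|^2 .
\]
By \eqref{main}, $\sD_0(Q,Q)\ne0$. \qed

\subsection{Proof of Theorem~\ref{th-ortho}}

Let $\alpha=0$ and $w=Q_1Q_2$. We define $B$ by continuation in the roots, as in section~\ref{sec-roots}, so that \eqref{def-kappa} remains valid. The factor of $B$ attached to a root $\theta$ depends only on $\la-\theta$, and it is holomorphic and nonzero for $-\pi<\Im(\la-\theta)<h_2/2$. We continue it upwards by $B(\la+ih_2/2)=B(\la-ih_2/2)/y(\la)$. In $|\Im\la|\le\pi/2$ it is then holomorphic, with a single simple zero at $\theta+ih_2/2$. Let
\[
 G(\la)=Q_1(\la+ih_2/2)\,Q_2(\la-ih_2/2)-Q_1(\la-ih_2/2)\,Q_2(\la+ih_2/2),\qquad \gamma=G/B .
\]
By \eqref{Q-asympt}, $\gamma=O(e^{-|\Re\la|})$ at both ends of the strip $|\Im\la|\le\pi/2$. It has no pole between $\cC_--ih_2/2$ and $\cC_++ih_2/2$. In this region, the residue theorem with the kernel $1/\sinh$ gives
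\[
 \gamma(\la)=\sum_{\epsilon=\pm}\int_{\cC_\epsilon}s(\la-\la'+i\epsilon h_1/2)\,\gamma(\la'+i\epsilon h_2/2)\,d\la' .
\]
By \eqref{TQ}, $G(\la+ih_2/2)-G(\la-ih_2/2)=(T_1-T_2)(\la)\,w(\la)$. Hence
\[
 \gamma(\la'+i\epsilon h_2/2)=y(\la')^\epsilon\,\gamma(\la'-i\epsilon h_2/2)+\epsilon\,\frac{(T_1-T_2)(\la')\,w(\la')}{B(\la'+i\epsilon h_2/2)} .
\]
The last term is regular at the roots, so that in its integral $\cC_+$ can be moved back to $\R+ih_1/2$. Its two integrals then cancel, by \eqref{def-kappa} and the periodicity of $T_1-T_2$. What remains says that the function equal to $\gamma(\la-i\epsilon h_2/2)$ on $\cC_\epsilon$ is annihilated by $1-\mathsf K$. So $\sD_0(Q_1,Q_2)=0$, unless $G\equiv0$.

If $G\equiv0$, then $Q_1/Q_2$ is $ih_2$-periodic. It has no real zero $\theta$, since $Q_1(\theta+ih_2)\ne0$ by \eqref{at-root}. For the same reason it has no real pole. By \eqref{Q-form} and \eqref{Q-asympt}, it is then entire and bounded, and tends to $1$ at $+\infty$. Thus $Q_1=Q_2$. \qed

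\section{Conclusion}

We have removed the cutoff from the SoV representation of the matrix elements of the sinh-Gordon exponential fields, for arbitrary states, coupling and volume. The $N\times N$ determinant \eqref{SoV-det} is replaced by the determinant \eqref{def-D}, which depends only on the Bethe roots and on the solutions of the TBA equations. The resulting formula \eqref{FF} is our main result. It solves, within the SoV framework, the problem of non-diagonal finite volume form factors raised in \cite{BajS}.

As in \cite{NicT}, one step is a residue computation, in our case for a Cauchy transform dressed by a function playing the role of the product of two shifted $Q$-functions. Here it required the a priori bounds of section~\ref{sec-pol}, which replace the compactness of the elliptic curve.

Several questions remain. We have not shown that the SoV integrals agree with the correlation functions of a rigorously constructed field theory. Nor have we compared \eqref{FF} to all orders with the series of \cite{BajLPV} or, in the diagonal case, with the formula of \cite{BajS}. The next step would be to sum the spectral expansion of the two-point function built on \eqref{FF}.

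\appendix
\section{The large volume limit}
\label{app-large}

Let $r\to\infty$ along on-shell states $Q_1,Q_2$ whose $M$ roots converge to pairwise distinct real numbers. For each state,
\[
 Y(t)=e^{-r\cosh t}\,e^{(s(\cdot+i\delta)+s(\cdot-i\delta))*L\,(t)}\prod_j\frac{\cosh(t-\theta_j)-\vs}{\cosh(t-\theta_j)+\vs}.
\]
The kernel in the exponent is positive, with integral one. Hence $e^{\sup L}\le1+e^{-r+\sup L}$, and $L$ and $L'$ are exponentially small. Write $\theta_{kl}=\theta_k-\theta_l$. Up to exponentially small terms, \eqref{Bethe} becomes
\begin{equation}\label{BY}
 e^{ir\sinh\theta_k}\prod_{l\ne k}\frac{\sinh\theta_{kl}-i\vs}{\sinh\theta_{kl}+i\vs}=1,
\end{equation}
where $l$ runs over the roots of the same state as $k$.

On the lines $\R\pm ih_1/2$, the function $y^{\pm1}$ is $O(e^{-r\sin(h_1/2)\cosh t})$. So only the residues at the roots survive in $\det(1-\mathsf K)$, which reduces to
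\begin{equation}\label{discrete}
 \det_{1\le j,k\le M}\Big[\delta_{jk}-\frac{i\vs\,y_k}{\sinh(\theta_{jk}+ih_1)}\Big],\qquad y_k=e^{ir\sinh\theta_k-i\phi}\prod_{l\ne k}\Big(1-\frac{i\vs}{\sinh\theta_{kl}}\Big).
\end{equation}
We expand in principal minors, which are Cauchy determinants. This gives
\[
 \sum_{I\subset\{1,\dots,M\}}\ \prod_{k\in I}\big(-e^{ir\sinh\theta_k-i\phi}\big)\prod_{k\in I,\ l\notin I}\Big(1-\frac{i\vs}{\sinh\theta_{kl}}\Big).
\]
Let $\beta_k=\lim\theta_k+i\pi$ for the roots of $Q_1$, and $\beta_k=\lim\theta_k$ for those of $Q_2$. Using \eqref{BY}, we obtain
\begin{equation}
 \sD_\alpha(Q_1,Q_2)\to\sum_{I}(-1)^{|I|}\,e^{i(M/2-|I|)\phi}\prod_{k\in I,\ l\notin I}\Big(1+\frac{i\vs}{\sinh(\beta_k-\beta_l)}\Big).
\end{equation}
This is the sum which multiplies the minimal form factors in the bootstrap solution for $e^{a\varphi}$ \cite{BabK}, with the rapidities of $Q_1$ crossed.

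We finally check the normalisation for a one-particle state $Q$ with root $\theta$. We have $\sD_\alpha(Q_0,Q)\to2i\sin(\phi/2)$ and $\sD_\alpha(Q_0,Q_0)\to1$. In $\sD_0(Q,Q)$ the function $y$ has a double pole at $\theta$. Up to exponentially small corrections, the first three terms of the Fredholm series are $1$, $-2-\vs r\cosh\theta$ and $1$, and the others vanish. Hence, by \eqref{FF},
\begin{equation}
 r\cosh\theta\ \lim_{N\to\infty}\mathcal F_N^\alpha(Q_0,Q)^2\ \longrightarrow\ \frac{4\sin^2(\phi/2)}{\vs\,F(0)} .
\end{equation}
The right-hand side is the square of the one-particle form factor of \cite{KouM}, and $r\cosh\theta$ is the density of states required by \cite{PozT}.

\end{document}
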